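\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\cpr}{cpr}
\DeclareMathOperator{\rs}{rs}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\T}{\mathsf T}
\newcommand{\Ex}{\mathbb E}

\title{The Ruzsa--Szemer\'edi threshold for the cp-rank of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cpr(G)$ be the largest cp-rank of a completely positive matrix whose
graph is $G$. We prove that $\cpr(G)=m+o(n^2)$ for every graph with $n$
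vertices and $m$ edges. More precisely, when $m/n\to\infty$, all such graphs
satisfy $\cpr(G)=(1+o(1))m$ if and only if $m/\rs(n)\to\infty$, where $\rs$
is the Ruzsa--Szemer\'edi function. We also show that $\cpr(G)=m+O(n)$ for
almost all graphs and for all graphs of minimum degree at least
$(\frac12+\varepsilon)n$. The constant $\frac12$ cannot be lowered.
\end{abstract}

\section{Introduction}

Call a matrix $A$ \textbf{completely positive} if it is a finite sum of
matrices $uu^{\T}$ with entrywise nonnegative vectors $u$, the
\textbf{factors} of the sum. The smallest possible number of factors is the
\textbf{cp-rank} $\cpr(A)$. The \textbf{graph} $G(A)$ of an $n\times n$
matrix $A$ has vertices $1,\ldots,n$, and distinct $i,j$ are adjacent when
$A_{ij}\ne0$. The \textbf{cp-rank of a graph} $G$ is
\begin{equation}
\cpr(G)=\max\{\cpr(A):A\text{ is completely positive and }G(A)=G\}.
\end{equation}
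Throughout, $G$ has $n$ vertices and $m$ edges. For the complete graph,
$\cpr(K_n)$ is the maximal cp-rank $p_n$ in order $n$.

Drew, Johnson, and Loewy proved that $\cpr(G)=m$ if $G$ is connected,
triangle-free, and not a tree \cite{DJL}. Such a graph has at most $n^2/4$
edges, and they conjectured that $p_n=\lfloor n^2/4\rfloor$ for $n\ge4$. For
an arbitrary graph, the known estimates are
\begin{equation}\label{eq:known}
\tf(G)\le\cpr(G)\le m+n,
\end{equation}
where $\tf(G)$ is the largest number of edges in a triangle-free subgraph.
The upper bound goes back to Hannah and Laffey \cite{HL}. Shaked-Monderer
studied the lower bound and asked when it is attained \cite{SM}. For almost
all graphs, the two sides of \eqref{eq:known} differ by a factor $2+o(1)$
\cite{FR}.

For complete graphs, the upper bound is known to be asymptotically right.
Bomze, Schachinger, and Ullrich refuted the conjecture of \cite{DJL} and
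obtained $p_n=n^2/2+O(n^{3/2})$ \cite{BSU1,BSU2}. Lavi recently reduced the
error to $O(n)$ \cite{Lavi}. Here we show that the upper bound is
asymptotically right for every sufficiently dense zero pattern, and we
determine exactly how dense the pattern must be.

Call a graph \textbf{locally linear} if each of its edges lies in exactly one
triangle. Let $\rs(n)$ be the largest number of triangles in a locally linear
graph on $n$ vertices. Ruzsa and Szemer\'edi \cite{RS}, using Behrend's
construction \cite{Behrend} for the lower bound, showed that
\begin{equation}\label{eq:RS}
\rs(n)=o(n^2),\qquad \rs(n)\ge n^2e^{-O(\sqrt{\log n})}.
\end{equation}

\begin{theorem}\label{thm:main}
Every graph $G$ with $n\ge3$ vertices and $m$ edges satisfies
\begin{equation}\label{eq:main}
\boxed{\,m-400\sqrt{m\,\rs(n)}\ \le\ \cpr(G)\ \le\ m+n.\,}
\end{equation}
Moreover, let $m=m(n)\le\binom n2$ with $m/n\to\infty$. Then
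$\cpr(G)=(1+o(1))m$ uniformly over all graphs with $n$ vertices and $m$ edges
if and only if $m/\rs(n)\to\infty$.
\end{theorem}

In particular, $\cpr(G)=m+o(n^2)$ for all graphs. Above the threshold, the
formula of \cite{DJL} thus holds asymptotically with no assumption on
triangles. In the same range, the bound $\tf(G)$ is asymptotically attained
only when $G$ can be made triangle-free by deleting $o(m)$ edges.

The theorem rests on an estimate that is valid at every density. Let $t(e)$
be the number of triangles of $G$ containing the edge $e$, and put
\begin{equation}
\tau(G)=\sum_{e:\ t(e)\ge1}\frac1{t(e)}.
\end{equation}

\begin{theorem}\label{thm:local}
Every graph $G$ satisfies $\cpr(G)\ge m-9\tau(G)$.
\end{theorem}

So an edge costs little if it lies in no triangle or in many triangles.
Triangle-free graphs have $\tau=0$, while $\tau(K_n)=n/2+O(1)$. The lower
bound of \cite{DJL} and the linear gap of \cite{Lavi} are therefore two
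extreme cases of one inequality. We draw two further consequences.

\begin{corollary}\label{cor:degree}
Fix $0<\varepsilon<\frac12$. If $G$ has minimum degree at least
$(\frac12+\varepsilon)n$, then $\cpr(G)\ge m-9n/(4\varepsilon)$. In contrast,
there are graphs of minimum degree at least $(\frac12-\varepsilon)n$ with
$\cpr(G)\le m-n^{2-o(1)}$.
\end{corollary}

\begin{corollary}\label{cor:random}
Let $G$ be the binomial random graph $G(n,p)$, where $np\to\infty$, and put
$\mu=\binom n2p$.
\begin{enumerate}
\item If $np^2\to0$ or $np^2\to\infty$, then $\cpr(G)/\mu\to1$ in
probability.
\item If $np^2\to c\in(0,\infty)$, then
$\Ex\cpr(G)\le\bigl(1-\frac c3e^{-3c}+o(1)\bigr)\mu$.
\item If $p$ is fixed, then $\cpr(G)=m+O(n)$ with probability tending to one.
\end{enumerate}
\end{corollary}

We do not determine exact values of $\cpr(G)$, and for $K_n$ itself our
linear term is weaker than that of \cite{Lavi}. Although the threshold in
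Theorem~\ref{thm:main} is sharp, we locate the worst additive error over
graphs of order $n$ only within the range
\begin{equation}\label{eq:gap}
\rs(n)-n\ \le\ \max_G\,\bigl(m-\cpr(G)\bigr)\ \le\ 283\,n\sqrt{\rs(n)}.
\end{equation}
By \eqref{eq:gap}, the assertion $\cpr(G)=m+o(n^2)$ is equivalent to the
Ruzsa--Szemer\'edi theorem $\rs(n)=o(n^2)$, and its error term admits no
power saving.

Sections~\ref{sec:zeros} and~\ref{sec:circle} adapt the finite-zero method of
\cite{BSU1,BSU2} and the circle construction of \cite{Lavi} to a prescribed
graph. Section~\ref{sec:rank} places the vertices on the circle at random and
proves Theorem~\ref{thm:local} by a trace estimate of the kind used for
design matrices \cite{BDWY,DSW}. Section~\ref{sec:clean} deletes a few edges
so that $\tau$ is controlled by $\rs(n)$. Section~\ref{sec:sharp} improves
the upper bound in \eqref{eq:known} and completes the proofs.

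\section{Zeros supported on cliques}\label{sec:zeros}

Write $\mathbf e_i$ for the $i$th coordinate vector. A nonnegative vector is
\textbf{admissible} for $G$ if its support is a clique of $G$. A sum of
nonnegative matrices has no cancellation. Hence, if $G(A)$ is a subgraph of
$G$, every factor of $A$ is admissible for $G$. The next lemma is standard;
see \cite{BS,HL,SM}.

\begin{lemma}[subgraphs]\label{lem:basic}
If $A$ is completely positive and $G(A)$ is a spanning subgraph of $G$, then
$\cpr(A)\le\cpr(G)\le m+n$.
\end{lemma}

\begin{proof}
The outer products of admissible vectors lie in a space of dimension $m+n$.
Carath\'eodory's theorem for cones gives the second inequality. For
$\epsilon>0$, the completely positive matrix
\[
A+\epsilon\sum_{ij\in E(G)}(\mathbf e_i+\mathbf e_j)(\mathbf e_i+\mathbf e_j)^{\T}
\]
has graph $G$, so it has a factorization with $\cpr(G)$ factors, some
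possibly zero. These factors stay bounded as $\epsilon\to0$, and a convergent
subsequence yields a factorization of $A$.
\end{proof}

A symmetric matrix $S$ is \textbf{copositive on $G$} if $z^{\T}Sz\ge0$ for
all admissible $z$. An \textbf{admissible zero} is a nonzero admissible $z$
with $z^{\T}Sz=0$. The following is the graph form of the principle used in
\cite{BSU1,BSU2,Lavi}.

\begin{lemma}[finitely many admissible zeros]\label{lem:finite}
Let $S$ be copositive on $G$, and suppose its admissible zeros are the
positive multiples of $u_1,\ldots,u_q$. Then
\begin{equation}
\cpr(G)\ge\dim\operatorname{span}\{u_1u_1^{\T},\ldots,u_qu_q^{\T}\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be this dimension; we may assume $h\ge1$. The cone generated by the
matrices $u_au_a^{\T}$ is not covered by finitely many subspaces of dimension
less than $h$. So it contains a matrix $A$ that is not a linear combination
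of fewer than $h$ of them. The graph of $A$ is a subgraph of $G$, and
$\tr(SA)=0$. In any factorization of $A$, the factors $z$ are admissible, and
the nonnegative numbers $z^{\T}Sz$ add up to zero. Each factor is thus a
multiple of some $u_a$. Hence $\cpr(A)\ge h$, and Lemma~\ref{lem:basic}
applies.
\end{proof}

\section{A copositive matrix from points on a circle}\label{sec:circle}

A \textbf{placement} assigns to each vertex $i$ a point $\theta_i$ of the
circle $\mathbb R/\mathbb Z$, with no two points equal or antipodal. Let
$x_{ij}\in(0,\frac12)$ be the length of the shorter arc between $\theta_i$
and $\theta_j$. Let $I_{ij}$ be the open arc antipodal to that arc; it also
has length $x_{ij}$.

As in \cite{Lavi}, a triple of vertices is \textbf{surrounding} if it cuts
the circle into three arcs shorter than $\frac12$. We will use two elementary
facts. First, $\{i,j,k\}$ is surrounding exactly when $\theta_k\in I_{ij}$.
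Second, in that case $I_{ij},I_{ik},I_{jk}$ are disjoint and cover the circle
except for the antipodes of $\theta_i,\theta_j,\theta_k$.

Given a placement, put
\begin{equation}
\phi_{ij}=(2\pi+3\delta)x_{ij}-\delta,\qquad
C_{ii}=1,\qquad C_{ij}=\cos\phi_{ij}\quad(i\ne j),
\end{equation}
where $\delta>0$ is so small that $0<\phi_{ij}<\phi_{ij}+\delta<\pi$ for all
$i\ne j$. For a surrounding triple $T=\{i,j,k\}$, let $u^{(T)}$ be the vector
supported on $T$ with
\begin{equation}\label{eq:u}
u^{(T)}_i=\sin\phi_{jk},\qquad u^{(T)}_j=\sin\phi_{ik},\qquad
u^{(T)}_k=\sin\phi_{ij}.
\end{equation}

The next lemma is due to Lavi for the vertices of a regular polygon
\cite[Proposition~3.4]{Lavi}. That argument works for every placement, and we
include it for completeness.

\begin{lemma}[circle zeros]\label{lem:circle}
Every nonnegative vector $z$ satisfies $z^{\T}Cz\ge0$. For $z\ne0$, equality
holds exactly when $z$ is a positive multiple of some $u^{(T)}$.
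\end{lemma}

\begin{proof}
Let $T=\{i,j,k\}$ be surrounding. Then $\phi_{ij}+\phi_{ik}+\phi_{jk}=2\pi$.
So the principal submatrix of $C$ on $T$ is the Gram matrix of the planar
unit vectors $w_i,w_j,w_k$ with arguments $0,\phi_{ij},-\phi_{ik}$. It is
positive semidefinite of rank two. The addition formula for the sine shows
that \eqref{eq:u} is a linear dependence among these vectors, so it spans the
kernel.

Next, let $z\ne0$ be a nonnegative vector whose support contains no
surrounding triple. By Carath\'eodory's theorem in the plane, the convex hull
of the corresponding points misses the center of the circle. The points
therefore lie in an open semicircle, and we may regard them as real numbers
in an interval shorter than $\frac12$. The planar unit vectors with arguments
$(2\pi+3\delta)\theta_i$ have pairwise inner products
$\cos(\phi_{ij}+\delta)<C_{ij}$. Comparison with their Gram matrix gives
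$z^{\T}Cz>0$ if the support has at least two elements. For a single element
this is clear.

Finally, let $z$ minimize $z^{\T}Cz$ over the standard simplex. Suppose that
its support contains a surrounding triple $T=\{i,j,k\}$ and a fourth vertex
$l$. After relabeling $T$, we have $\theta_l\in I_{ij}$, so $T'=\{i,j,l\}$ is
surrounding too. Adjoin to $w_i,w_j,w_k$ the unit vector $w_l$ with argument
$-\phi_{il}$. Both $\theta_k$ and $\theta_l$ lie in $I_{ij}$, so
$x_{kl}=|x_{ik}-x_{il}|$ and $w_k\cdot w_l=\cos(\phi_{kl}+\delta)$. All other
inner products of the four vectors agree with $C$. If $u,v$ are the multiples
of $u^{(T)},u^{(T')}$ with coordinate sum one, then
\[
(u-v)^{\T}C(u-v)=-2u_kv_l\bigl[\cos\phi_{kl}-\cos(\phi_{kl}+\delta)\bigr]<0.
\]
The quadratic form is thus strictly concave along a segment of the simplex
that has $z$ in its interior, which is impossible.

So the support of every minimizer is covered by one of the first two
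paragraphs. The minimum is therefore nonnegative. A zero in the simplex is
then a minimizer, and the same two paragraphs identify it.
\end{proof}

Let $E_0$ be the set of edges of $G$ in no triangle, and let $E_+$ be the set
of the other edges. Define a zero--one matrix $M$ with a row for each
surrounding triangle $T$ of $G$ and a column for each $e\in E_+$, by setting
$M_{T,e}=1$ when $e\subset T$.

\begin{proposition}[reduction to an incidence matrix]\label{prop:reduce}
For every placement,
\begin{equation}
\cpr(G)\ge m-\dim\ker M.
\end{equation}
\end{proposition}

\begin{proof}
Obtain $S$ from $C$ by setting $S_{ij}=S_{ji}=-1$ for each $ij\in E_0$. A
clique containing an edge $ij\in E_0$ equals $\{i,j\}$, and there the
quadratic form of $S$ is $(z_i-z_j)^2$. On every other clique, $S$ agrees
with $C$. By Lemma~\ref{lem:circle}, $S$ is copositive on $G$. Up to scaling,
its admissible zeros are the vectors $\mathbf e_i+\mathbf e_j$ with
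$ij\in E_0$ and the vectors $u^{(T)}$ for the surrounding triangles $T$ of
$G$.

Consider only the off-diagonal entries of their outer products. The zeros of
the first kind give the coordinate vectors indexed by $E_0$. Those of the
second kind vanish on $E_0$. For $ij\in E_+$, formula \eqref{eq:u} gives, as
in \cite[Lemma~4.1]{Lavi},
\[
u^{(T)}_iu^{(T)}_j=\frac{g_T\,M_{T,ij}}{\sin\phi_{ij}},\qquad
g_T=\prod_{e\subset T}\sin\phi_e>0.
\]
Rescaling rows and columns preserves rank. So the outer products span a space
of dimension at least $|E_0|+\rank M=m-\dim\ker M$, and
Lemma~\ref{lem:finite} finishes the proof.
\end{proof}

\section{The rank for a random placement}\label{sec:rank}

For $e\in E_+$, let $s(e)$ be the number of surrounding triangles of $G$ that
contain $e$.

\begin{lemma}[trace bound]\label{lem:trace}
For every placement,
\begin{equation}\label{eq:trace}
\dim\ker M\le\#\{e\in E_+:s(e)=0\}+\sum_T\sum_{(e,f)}\frac1{s(e)s(f)}.
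\end{equation}
Here $T$ runs over the surrounding triangles of $G$, and $(e,f)$ runs over
the six ordered pairs of distinct edges of $T$.
\end{lemma}

\begin{proof}
The first term counts the zero columns of $M$. Remove them, and divide each
remaining column $e$ by $\sqrt{s(e)}$. Two distinct edges lie in at most one
common triangle. The Gram matrix of the new columns is therefore $I+B$, where
$B_{ef}=(s(e)s(f))^{-1/2}$ if $e\ne f$ lie in a common surrounding triangle,
and $B_{ef}=0$ otherwise. The nullity of $I+B$ is the multiplicity of $-1$ as
an eigenvalue of the symmetric matrix $B$. This multiplicity is at most
$\tr B^2$, which is the double sum in \eqref{eq:trace}.
\end{proof}

Now choose the points $\theta_i$ independently and uniformly. With
probability one they form a placement. An edge with a short arc tends to lie
in few surrounding triangles. However, two edges of one surrounding triangle
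cannot both be very short, and this makes the integral below converge.

\begin{lemma}[two edges of a triangle]\label{lem:pair}
If $e,f$ are distinct edges of a triangle $T$ of $G$, then
\begin{equation}
\Ex\left[\frac{\mathbf 1_{\{T\text{ is surrounding}\}}}{s(e)s(f)}\right]
\le\frac{\pi^2}{3\,t(e)t(f)},
\end{equation}
where the quotient is read as zero if $T$ is not surrounding.
\end{lemma}

\begin{proof}
Write $e=ij$ and $f=ik$. Condition on positions
$\theta_i,\theta_j,\theta_k$ that make $T$ surrounding, and put $x=x_{ij}$
and $y=x_{ik}$. Then $s(e)-1$ counts those of the other $t(e)-1$ common
neighbors of $i,j$ that fall in $I_{ij}$. The number $s(f)-1$ is described in
the same way by $I_{ik}$.

For $\alpha,\beta\in[0,1)$, the conditional expectation of
$(1-\alpha)^{s(e)-1}(1-\beta)^{s(f)-1}$ is a product over the vertices
outside $T$. A vertex forming a triangle with $e$ only contributes
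$1-\alpha x$, and one forming a triangle with $f$ only contributes
$1-\beta y$. Since $I_{ij}$ and $I_{ik}$ are disjoint, a vertex forming
triangles with both contributes
\[
0\le1-\alpha x-\beta y\le(1-\alpha x)(1-\beta y).
\]
All other vertices contribute $1$. The product is thus at most
$(1-\alpha x)^{t(e)-1}(1-\beta y)^{t(f)-1}$. Integrating over $\alpha$ and
$\beta$ gives
\[
\Ex\left[\frac1{s(e)s(f)}\ \middle|\ \theta_i,\theta_j,\theta_k\right]
\le\frac1{t(e)t(f)\,xy}.
\]

The triple $T$ is surrounding exactly when $\theta_j$ and $\theta_k$ lie on
opposite sides of the diameter through $\theta_i$ and $x+y>\frac12$. There
are two choices of sides. It remains to compute
\[
2\int_0^{1/2}\int_{1/2-x}^{1/2}\frac{dy\,dx}{xy}
=2\int_0^1\frac{-\log(1-\xi)}{\xi}\,d\xi=\frac{\pi^2}3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $e\in E_+$, the length $x_e$ is uniform on $(0,\frac12)$, so
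\[
\Pr[s(e)=0]=2\int_0^{1/2}(1-x)^{t(e)}\,dx\le\frac2{t(e)}.
\]
Summing over all triangles $T$ of $G$ and using $2ab\le a^2+b^2$, we also get
\[
\sum_T\sum_{(e,f)}\frac1{t(e)t(f)}
\le2\sum_T\sum_{e\subset T}\frac1{t(e)^2}=2\tau(G).
\]
Lemmas~\ref{lem:trace} and~\ref{lem:pair} now give
\[
\Ex\dim\ker M\le\Bigl(2+\frac{2\pi^2}3\Bigr)\tau(G)\le9\tau(G).
\]
Apply Proposition~\ref{prop:reduce} to a placement with
$\dim\ker M\le9\tau(G)$.
\end{proof}

\section{Edges in few triangles}\label{sec:clean}

Theorem~\ref{thm:local} alone does not suffice for dense graphs. For example,
add a perfect matching inside one class of a balanced complete bipartite
graph. Every bipartite edge then lies in exactly one triangle, so $\tau$ has
order $n^2$. Yet deleting the matching makes $\tau$ zero. We show that a
suitable set of edges to delete can be found in every graph.

For a graph $H$, let $t_H(e)$ count the triangles of $H$ through $e$. Write
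$e\sim f$ if $e$ and $f$ are distinct edges of a common triangle of $H$. The
\textbf{load} of an edge $f$ is
\begin{equation}
L_H(f)=\sum_{e\sim f}t_H(e)^{-5/4}.
\end{equation}
We will twice use the estimate
$\sum_{j\ge1}j^{-5/4}\le1+\int_1^\infty\xi^{-5/4}\,d\xi=5$.

\begin{lemma}[deleting heavy edges]\label{lem:delete}
For every $K>0$, one can delete at most $5m/K$ edges of $G$ so that all loads
in the remaining graph are at most $K$.
\end{lemma}

\begin{proof}
Define
\[
\Psi(H)=\sum_{e\in E(H)}\ \sum_{j=1}^{t_H(e)}j^{-5/4}.
\]
Then $\Psi\ge0$ and $\Psi(G)\le5m$. Deleting an edge $f$ from $H$ lowers
$t_H(e)$ by one for each $e\sim f$, so it lowers $\Psi$ by at least $L_H(f)$.
Starting from $G$, delete edges of current load greater than $K$, one at a
time, until none is left. There are at most $5m/K$ steps.
\end{proof}

\begin{proposition}[extracting a locally linear graph]\label{prop:extract}
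Let $K\ge1$, and let $H$ be a graph on $n$ vertices with all loads at most
$K$. Then
\begin{equation}
\tau(H)\le860\,K\rs(n).
\end{equation}
\end{proposition}

\begin{proof}
For an integer $k\ge1$, let $P_k$ be the set of edges $e$ with
$1\le t_H(e)\le k$. We claim that
\begin{equation}\label{eq:Pk}
|P_k|\le172\,Kk^{3/4}\rs(n).
\end{equation}
Since $1/t=\sum_{k\ge t}1/(k(k+1))$, the claim gives
\[
\tau(H)=\sum_{k\ge1}\frac{|P_k|}{k(k+1)}
\le172\,K\rs(n)\sum_{k\ge1}k^{-5/4}\le860\,K\rs(n).
\]

To prove \eqref{eq:Pk}, put $\rho=1/(14Kk^{3/4})$. Each $e\in P_k$
independently selects a triangle $T_e$ through $e$ with probability $\rho$,
and otherwise selects nothing. The $t_H(e)$ possible triangles are equally
likely. For $e\in P_k$ we have $1/t_H(e)\le k^{1/4}t_H(e)^{-5/4}$. Hence
every edge $f$ of $H$ satisfies
\begin{equation}\label{eq:cover}
\sum_{e\in P_k}\Pr[f\subset T_e]
\le\rho+\rho k^{1/4}L_H(f)\le2\rho Kk^{1/4}=\frac1{7\sqrt k}.
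\end{equation}
Independently of these selections and of each other, color the vertices red
with probability $\frac13$ and blue otherwise. Call $e\in P_k$
\textbf{successful} if the following three conditions hold.
\begin{enumerate}
\item[(a)] The edge $e$ selects a triangle, both ends of $e$ are blue, and
the third vertex of $T_e$ is red.
\item[(b)] No edge of $T_e$ lies in a selected triangle $T_{e'}$ with
$e'\ne e$.
\item[(c)] There is no triangle of $H$ with edges $e,f,g$ such that
$f\subset T_{e'}$ and $g\subset T_{e''}$ for two distinct edges
$e',e''\in P_k\setminus\{e\}$.
\end{enumerate}
Condition (a) has probability $4\rho/27$. Condition on the colors and on
$T_e$. By \eqref{eq:cover}, (b) fails with probability at most $3/7$. There
are at most $k$ triangles through $e$, and distinct edges select
independently. So (c) fails with probability at most
$k(7\sqrt k)^{-2}=1/49$. Thus $e$ is successful with probability at least
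\[
\frac{4\rho}{27}\Bigl(1-\frac37-\frac1{49}\Bigr)=\frac{4\rho}{49}
\ge\frac1{172\,Kk^{3/4}}.
\]

Let $R$ be the union of the triangles $T_e$ over all successful $e$. By (b),
these triangles are edge-disjoint. We check that $R$ has no other triangle.
By (a), no edge of $R$ has two red ends. So any triangle $\Delta$ of $R$ has
an edge $e$ with two blue ends, and by (a) again this edge is successful.
Suppose $\Delta\ne T_e$. The other two edges of $\Delta$ then lie in selected
triangles $T_{e'}$ and $T_{e''}$ with $e',e''\ne e$. If $e'\ne e''$, this
violates (c). If $e'=e''$, then $T_{e'}=\Delta$ contains $e$, which violates
(b).

Hence $R$ is locally linear, and there are always at most $\rs(n)$ successful
edges. Taking expectations proves \eqref{eq:Pk}.
\end{proof}

\section{Private edges and sharpness}\label{sec:sharp}

An edge of a triangle is \textbf{private} if it lies in no other triangle of
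$G$. We will use the following classical fact \cite{BS}: an entrywise
nonnegative, positive semidefinite matrix of rank at most two is completely
positive, with cp-rank at most two. Indeed, planar vectors with nonnegative
pairwise inner products can be rotated together into the first quadrant.

\begin{proposition}[saving one factor per triangle]\label{prop:private}
If $G$ contains $q$ edge-disjoint triangles, each with at least two private
edges, then
\begin{equation}
\cpr(G)\le m+n-q.
\end{equation}
\end{proposition}

\begin{proof}
In each of these triangles, call two private edges the \textbf{sides} and the
third edge the \textbf{base}. Let $A$ be completely positive with graph $G$.
A factor of $A$ whose support contains a side of $T$ is supported in $T$.
Grouping the factors gives a decomposition
\begin{equation}\label{eq:decomp}
A=Y+\sum_TX_T
\end{equation}
into completely positive matrices, where $X_T$ is supported on $T\times T$
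and $Y$ vanishes on all $2q$ sides. The completely positive cone is closed,
and all entries in \eqref{eq:decomp} are bounded by those of $A$. These
decompositions therefore form a compact set. Choose one that minimizes
$\sum_T\tr X_T$.

Fix $T=\{a,b,c\}$ with base $bc$. Cholesky elimination in the order $a,b,c$
gives
\[
X_T=vv^{\T}+ww^{\T}+\lambda\,\mathbf e_c\mathbf e_c^{\T},
\]
where $\lambda\ge0$, the real vector $w$ is supported in $\{b,c\}$, and $v$
is a nonnegative multiple of column $a$ of $X_T$. In particular, $v\ge0$. The
matrix $vv^{\T}+ww^{\T}$ has the same off-diagonal entries as $X_T$, so it is
completely positive with cp-rank at most two. If $\lambda>0$, moving the last
term to $Y$ would contradict minimality. Hence $\lambda=0$ and
$\cpr(X_T)\le2$.

Suppose also that $Y_{bc}>0$. Then some factor $u$ of $Y$ has $u_b,u_c>0$.
For small $\epsilon>0$, the vectors $u\pm\epsilon w$ are nonnegative, and
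\[
uu^{\T}+\epsilon^2ww^{\T}
=\tfrac12(u+\epsilon w)(u+\epsilon w)^{\T}
+\tfrac12(u-\epsilon w)(u-\epsilon w)^{\T}.
\]
So $Y+\epsilon^2ww^{\T}$ is completely positive. It still vanishes on all
sides, because the triangles are edge-disjoint. The matrix
\[
X_T-\epsilon^2ww^{\T}=(1-\epsilon^2)X_T+\epsilon^2vv^{\T}
\]
is completely positive as well. Minimality forces $w=0$, so
$\cpr(X_T)\le1$ in this case.

Let $r$ be the number of bases on which $Y$ vanishes. We have shown that
$\sum_T\cpr(X_T)\le q+r$. The graph of $Y$ has at most $m-2q-r$ edges, so
$\cpr(Y)\le m+n-2q-r$ by Lemma~\ref{lem:basic}. Adding the two bounds proves
the proposition.
\end{proof}

Below we use the fact that the union of any subcollection of the triangles of
a locally linear graph is again locally linear.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound in \eqref{eq:main} is part of Lemma~\ref{lem:basic}. For the
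lower bound, put $K=\frac1{40}\sqrt{m/\rs(n)}$. If $K<1$, the left side of
\eqref{eq:main} is at most zero. Otherwise let $H$ be the spanning subgraph
given by Lemma~\ref{lem:delete}. Lemma~\ref{lem:basic},
Theorem~\ref{thm:local}, and Proposition~\ref{prop:extract} give
\[
\cpr(G)\ge\cpr(H)\ge m-\frac{5m}K-7740\,K\rs(n)\ge m-400\sqrt{m\,\rs(n)}.
\]

Now let $m/n\to\infty$. If also $m/\rs(n)\to\infty$, then both ends of
\eqref{eq:main} equal $(1+o(1))m$.

If $m/\rs(n)$ does not tend to infinity, there is a constant $D\ge1$ with
$m\le D\rs(n)$ for infinitely many $n$. Consider such an $n$, sufficiently
large. A random set of $\lfloor n/2\rfloor$ vertices contains a given triple
with probability $\frac18+o(1)$, so
$\rs(\lfloor n/2\rfloor)\ge\rs(n)/9$. We can therefore put a locally linear
graph with $q=\lfloor m/(9D)\rfloor$ triangles on $\lfloor n/2\rfloor$ of the
vertices. Since $m=o(n^2)$ by \eqref{eq:RS}, another $m-3q$ edges fit on the
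remaining vertices. The resulting graph $G$ has $m$ edges, and
Proposition~\ref{prop:private} gives
\[
\cpr(G)\le m+n-q=\Bigl(1-\frac1{9D}+o(1)\Bigr)m.\qedhere
\]
\end{proof}

The lower bound in \eqref{eq:gap} is Proposition~\ref{prop:private} for a
locally linear graph with $\rs(n)$ triangles. The upper bound follows from
\eqref{eq:main} and $m\le n^2/2$.

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
If the minimum degree is at least $(\frac12+\varepsilon)n$, then
$t(e)\ge2\varepsilon n$ for every edge. Hence
$\tau(G)\le n/(4\varepsilon)$, and Theorem~\ref{thm:local} applies.

For the second assertion, take a locally linear graph on
$\lfloor\varepsilon n\rfloor$ vertices with
$\rs(\lfloor\varepsilon n\rfloor)$ triangles. Color each vertex red with
probability $\frac13$ and blue otherwise. For some coloring, at least
$\frac49$ of the triangles have exactly one red vertex. Keep only these
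triangles. On the other $n-\lfloor\varepsilon n\rfloor$ vertices, put a
complete bipartite graph with classes $U,W$ as equal in size as possible.
Join every red vertex to all of $U$, and every blue vertex to all of $W$. For
large $n$, the minimum degree is at least $(\frac12-\varepsilon)n$.

A red vertex and a blue vertex have no common neighbor in $U\cup W$. So the
two red--blue edges of each retained triangle are private.
Proposition~\ref{prop:private} and \eqref{eq:RS} give
\[
m-\cpr(G)\ge\tfrac49\rs(\lfloor\varepsilon n\rfloor)-n=n^{2-o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Since $np\to\infty$, we have $n=o(\mu)$, and $m/\mu\to1$ in probability. The
number $N$ of common neighbors of a given pair is binomial with parameters
$n-2$ and $p^2$. It is independent of whether the pair is an edge. For
$N\ge1$ we have $1/N\le\min\{N,2/(N+1)\}$, and
$\Ex[1/(N+1)]\le1/((n-1)p^2)$. Therefore
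\[
\Ex\,\tau(G)\le\mu\min\Bigl\{np^2,\frac2{(n-1)p^2}\Bigr\}.
\]
Under the hypothesis of the first assertion, this is $o(\mu)$. That assertion
follows from Markov's inequality and $m-9\tau(G)\le\cpr(G)\le m+n$.

For the second assertion, let $q$ count the triangles all of whose edges are
private. They are edge-disjoint. A triangle has this property when no other
vertex is adjacent to two or more of its vertices, so
\[
\Ex\,q=\binom n3p^3(1-3p^2+2p^3)^{n-3}
=\Bigl(\frac c3e^{-3c}+o(1)\Bigr)\mu.
\]
Take expectations in Proposition~\ref{prop:private}.

Finally, let $p$ be fixed. By the Chernoff bound, with probability tending to
one every pair has at least $np^2/2$ common neighbors. Then
$\tau(G)\le n/p^2$, and Theorem~\ref{thm:local} and Lemma~\ref{lem:basic}
give the third assertion.
\end{proof}

\end{document}
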